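\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\opt}{{\normalfont\textsc{Opt}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Shalf}{S_{\mathrm{half}}}
\newcommand{\Slow}{S_{\mathrm{low}}}

\title{Speed-Oblivious Flow Time Scheduling:\\ The Order of the Machines is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online minimization of the total flow time on related machines with unknown speeds. The scheduler knows only the order of the machines by speed. It cannot observe the progress of a job, and it has no speed augmentation. We give
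(i)~a randomized \emph{non-clairvoyant} algorithm that is $\bigO(\log^3 n)$-competitive when given a polynomial upper bound on the number $n$ of jobs, and
(ii)~a deterministic \emph{clairvoyant} algorithm with the optimal competitive ratio $\bigO(\log\min\{n,P\})$, where $P$ is the ratio of the largest to the smallest job size.
To our knowledge, (i) is the first polylogarithmic guarantee for non-clairvoyant flow time on related machines, even with known speeds. It extends to speed scaling with an unknown convex power function. If the speeds may depend on the job, we show that the competitive ratio is $\Omega(n)$ already on two ordered machines.
\end{abstract}

\section{Introduction}

Many processors combine cores of different types. Their scheduler can tell the fast cores from the slow ones, but it rarely knows by what factor they differ or how long a job will run. Scheduling theory has studied unknown job sizes for decades. Unknown speeds have received much less attention. Lindermayr, Megow and Rapp~\cite{LMR23} introduced \emph{speed-oblivious} algorithms and proved guarantees for the total completion time. They left open what is possible for the total flow time, also in the speed-scaling model.

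Flow time is the natural objective for a system that runs indefinitely, and it is much less forgiving. Losing a constant fraction of the processing capacity costs a constant factor in completion time, but it can make the queue grow without bound. A speed-oblivious algorithm therefore has to spend the capacity on the right jobs without being able to measure it. In this work, we show that on related machines this is possible up to polylogarithmic factors, even if the job sizes are unknown as well.

Formally, there are $m$ machines with speeds $s_1\ge\dots\ge s_m>0$ and $n$ jobs, indexed in the order of their release. Job $j$ has a size $p_j>0$ and appears at its release date $r_j$. As in~\cite{LMR23}, a schedule chooses rates $y_{ijt}\ge0$ with $\sum_i y_{ijt}\le1$ and $\sum_j y_{ijt}\le1$, so preemption and migration are allowed. Time is continuous. Job $j$ is processed at rate $\sum_i s_iy_{ijt}$, and it is \emph{alive} from $r_j$ until the time $C_j$ at which it has received $p_j$ units of work. The objective is the total flow time $\sum_j(C_j-r_j)$. We write $p_{\max}$ for the largest size and $P$ for the ratio of the largest to the smallest size.

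A speed-oblivious algorithm for \emph{speed-ordered} machines knows the numbering of the machines, but not the values $s_i$. It observes only releases and completions. It is \emph{clairvoyant} if it learns $p_j$ at time $r_j$, and \emph{non-clairvoyant} otherwise. Our non-clairvoyant algorithms need a first time quantum. For them we assume that the unit of time is so small that $p_j\ge s_1$ for all $j$, and we put $\tau=p_{\max}/s_1$. Randomized algorithms are evaluated in expectation against an oblivious adversary. The optimum knows the whole instance, including the speeds.

\paragraph{State of the art with known speeds}
For clairvoyant algorithms on $m\ge2$ identical machines, the best competitive ratio is $\Theta(\log\min\{n/m,P\})$, even with randomization~\cite{LR07}. On related machines, Garg and Kumar gave the first polylogarithmic ratio~\cite{GK06a} and then improved it to $\bigO(\log^2P)$~\cite{GK06b}. A ratio of $\bigO(\log P)$ is the subject of an unpublished manuscript~\cite{AGK09}.

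Non-clairvoyant algorithms have ratio $\Omega(n^{1/3})$ if they are deterministic and $\Omega(\log n)$ if they are randomized, already on one machine~\cite{MPT94}. Kalyanasundaram and Pruhs~\cite{KP03} came close to the second bound with a randomized multilevel feedback algorithm. Becchetti and Leonardi~\cite{BL04} proved that $\bigO(\log n)$ is attainable on one machine and $\bigO(\log n\cdot\log\min\{n/m,P\})$ on identical machines. For related machines, all non-clairvoyant results with a polylogarithmic or better ratio that we know of use speed augmentation~\cite{GIKMP12,IKMP14,JLZ26}.

\paragraph{State of the art with unknown speeds}
If nothing is known about the speeds, a single job forces a ratio of $\Omega(m)$~\cite{LMR23}. For the total completion time on speed-ordered related machines, the same paper gives constant-competitive algorithms and shows that migration is necessary. We are not aware of a polylogarithmic guarantee for flow time in this model without speed augmentation.

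\subsection{Our Results}

\paragraph{Unknown speeds and unknown sizes}
Our main result needs neither speeds nor sizes.

\begin{theorem}\label{thm:main}
For minimizing the total flow time on speed-ordered related machines, there are randomized non-clairvoyant speed-oblivious algorithms that are
\begin{compactenum}[(i)]
\item $\bigO(\log^3N)$-competitive, given an upper bound $N\ge2$ on the number of jobs, and
\item $\bigO(\log^4(2nm\tau))$-competitive without such a bound.
\end{compactenum}
\end{theorem}

The bound in (i) does not depend on the number of machines, their speeds or the job sizes. A logarithmic loss is unavoidable~\cite{MPT94}, but we do not determine the right exponent.

Multilevel feedback algorithms rank jobs by the work they have received, which our algorithm cannot observe. Instead, it shares a pool of the fastest machines evenly among a few jobs and ranks each job by its \emph{time on the fastest machine}. The pool grows and shrinks with the number of alive jobs. The conversion from time to work is thus unknown, changes during the life of a job, and depends on the algorithm's own random choices. We handle this with a promotion rule whose analysis is valid for any such changes.

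\paragraph{Unknown speeds and known sizes}
For clairvoyant algorithms, not knowing the speeds costs only a constant factor in the worst-case ratio.

\begin{theorem}\label{thm:clair}
There is a deterministic clairvoyant speed-oblivious algorithm with competitive ratio $\bigO(1+\log\min\{n,P\})$ for minimizing the total flow time on speed-ordered related machines.
\end{theorem}

This matches the lower bound of~\cite{LR07} for two identical machines of known speed. The bound in terms of $n$ appears to be new for related machines even with known speeds.

\paragraph{Speed scaling and job-dependent speeds}
In speed scaling, a single processor runs at speed $f(e)$ when it is supplied with power $e$. Here $f$ is concave and non-decreasing with $f(0)=0<f(1)$, and we assume $p_j\ge f(1)$. Our analysis covers this model too.

\begin{corollary}\label{cor:scaling}
Given an upper bound $N\ge 2$ on the number of jobs, there is a randomized non-clairvoyant algorithm that does not know $f$ and is $\bigO(\log^3N)$-competitive for total flow time plus energy, for every $f$.
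\end{corollary}

Finally, the order is not enough if the speed $s_{ij}$ of machine $i$ may depend on the job $j$. This is in contrast to the total completion time, where a logarithmic ratio is possible~\cite{LMR23}.

\begin{theorem}\label{thm:lb}
Every randomized speed-oblivious algorithm has competitive ratio $\Omega(n)$ for the total flow time on two speed-ordered unrelated machines, even if $p_j=s_{1j}=1$ and $s_{2j}\in\{1,\frac14\}$ for all $j$.
\end{theorem}

\subsection{Further Related Work}

With speed $1+\varepsilon$, constant non-clairvoyant ratios are known for one machine~\cite{KP00}, related machines~\cite{GIKMP12} and unrelated machines~\cite{IKMP14}. Without extra speed, job weights lead to polynomial lower bounds on parallel machines~\cite{CKZ01}, so we consider unit weights. For flow time plus energy, a constant clairvoyant ratio is possible for arbitrary power functions~\cite{BCP13}. Non-clairvoyant ratios necessarily grow with the steepness of the power function~\cite{CEL09}, and earlier results for arbitrary power functions use resource augmentation~\cite{CLL10}.

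We build on several known ideas. Multilevel feedback with exponentially distributed promotion thresholds is from~\cite{KP03,BL04}, and our rule is a discrete relative of it. Sharing the fastest machines evenly is used in~\cite{GIKMP12,LMR23}. Comparing volumes since the last time a higher class was served is standard~\cite{LR07,BL04}. The weights in Lemma~\ref{lem:charge} are inspired by the potential function of~\cite{BCP13}. Keeping a constant fraction of the jobs untouched, as in Section~\ref{sec:clair}, is also used for scheduling with size estimates~\cite{GKPW26}.

\section{Charging Delays to the Optimum}\label{sec:charge}

Fix an instance and an optimal schedule. Let $n(t)$ and $n^*(t)$ be the numbers of alive jobs in the algorithm's schedule and in the optimal schedule, so that $\alg=\int n(t)\,dt$ and $\opt=\int n^*(t)\,dt$. Put $s_i=0$ for $i>m$, and let $f(k)=s_1+\dots+s_k$. At time $t$, the optimal schedule works at a total rate of at most $f(n^*(t))\le s_1n^*(t)$. In particular,
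\begin{equation}\label{eq:busy}
\sum_j p_j/s_1\le\opt.
\end{equation}
Our algorithms keep machine $1$ fully busy while a job is alive. By~\eqref{eq:busy}, the total time with $n(t)>0$ is therefore at most $\opt$.

An algorithm that uses only $\kappa$ machines can fall behind the optimum. To get ahead, however, the optimum must use further machines, and it pays one alive job for each of them. The next lemma turns this into a bound that holds for all speeds at once.

Let $h$ be a step function with bounded support and non-negative integer values. For an integer $\kappa\ge0$, put
\[
g_\kappa(t)=\tfrac34f(\kappa)+\tfrac14f(\max\{\kappa,h(t)\}).
\]
We call a time $t$ \emph{$\kappa$-behind} (with respect to $h$) if $\int_u^tf(n^*)>\int_u^tg_\kappa$ for some $u\in[0,t)$. As $g_\kappa$ is non-decreasing in $\kappa$, such a time is also $\kappa'$-behind for all $\kappa'\le\kappa$.

\begin{lemma}\label{lem:charge}
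Let $z$ be a measurable integer-valued function with $0\le z\le h$. If every time $t$ with $z(t)\ge1$ is $(z(t)-1)$-behind, then $\int z\le4\,\opt$.
\end{lemma}

\begin{proof}
No time is $m$-behind, since $f(n^*)\le f(m)\le g_m$. Hence $z\le m$. For $0\le\kappa<m$, let
\[
a_\kappa=(f(h)-f(\kappa))^+,\qquad b_\kappa=(f(n^*)-f(\kappa))^+,\qquad \Phi_\kappa(t)=\int_0^t(4b_\kappa-a_\kappa).
\]
Since $g_\kappa=f(\kappa)+a_\kappa/4$, every $\kappa$-behind time lies in the open set $T_\kappa=\{t:\Phi_\kappa(t)>\min_{u\le t}\Phi_\kappa(u)\}$. On a component $(\alpha,\beta)$ of $T_\kappa$, the running minimum is constant and equals $\Phi_\kappa(\alpha)$. Thus $\int_\alpha^\beta a_\kappa\le4\int_\alpha^\beta b_\kappa$. Summing over the components gives
\begin{equation}\label{eq:layer}
\int_{T_\kappa}a_\kappa\le4\int b_\kappa.
\end{equation}
Let $w_0=1/s_1$ and $w_\kappa=1/s_{\kappa+1}-1/s_\kappa\ge0$ for $1\le\kappa<m$. For every integer $v\ge0$,
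\begin{equation}\label{eq:identity}
\sum_{\kappa=0}^{m-1}w_\kappa(f(v)-f(\kappa))^+=\sum_{i=1}^{\min\{v,m\}}s_i\sum_{\kappa<i}w_\kappa=\min\{v,m\}.
\end{equation}
A time $t$ lies in $T_\kappa$ for all $\kappa<z(t)$. So \eqref{eq:identity} and $z\le h$ give $z(t)\le\sum_{\kappa:\,t\in T_\kappa}w_\kappa a_\kappa(t)$. We integrate, apply~\eqref{eq:layer}, and use~\eqref{eq:identity} once more:
\[
\int z\le4\int\sum_\kappa w_\kappa b_\kappa\le4\int n^*.\qedhere
\]
\end{proof}

\section{Algorithms for Speed-Ordered Machines}

Before turning to the algorithms, we show that the machines have to be related.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Release a pair of unit jobs at each of the times $0,\dots,T-1$. In each pair, one job is chosen uniformly and independently to be \emph{flexible}. It has speed $1$ on machine $2$, while the other job has speed $\frac14$ there. Then $\opt=2T=n$. By Yao's principle, it suffices to consider a deterministic algorithm.

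Charge $2$ per unit of time used on machine $1$ and $1$ per unit of time used on machine $2$. The total charge up to time $t$ is at most $3t$. Suppose a job has run for times $t_1$ and $t_2$ on the two machines. If it is flexible, its charge is the work it has received plus an \emph{excess} of $t_1$. Otherwise, its charge is twice the work plus an excess of $t_2/2$. A completed pair is thus charged $3$ plus its excess.

A pair is \emph{exposed} when one of its jobs first reaches $t_1+t_2=1$. Neither job completes earlier, so the schedule up to this moment does not depend on which of the two is flexible. Conditioned on exposure by time $t$, the expected excess of the pair is therefore at least $t_1/2+t_2/4\ge\frac14$. Every completed pair is exposed. If $X_t$ pairs are completed by time $t$, we obtain $3t\ge(3+\frac14)\,\mathbb E[X_t]$. For $t\le T$, at least $t$ pairs have been released, so at least $t/13$ jobs are alive in expectation. Hence $\mathbb E[\alg]\ge T^2/26$.
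\end{proof}

\subsection{A Clairvoyant Algorithm}\label{sec:clair}

The \emph{class} of job $j$ is $\lfloor\log_2p_j\rfloor$. A job is \emph{closed} at its release, and only \emph{open} jobs are processed. Algorithm~\ref{alg:clair} opens about half of the alive jobs of each class. The open half keeps enough machines busy. The closed half has a known remaining size.

\begin{algorithm}[tb]
\caption{Half-Open Classes}\label{alg:clair}
\begin{algorithmic}[1]
\REQUIRE time $t$, speed-ordered machines
\WHILE{some class has more closed than open alive jobs}
\STATE Open one of its closed jobs.
\ENDWHILE
\STATE Sort the open alive jobs by non-decreasing class, and run the $i$-th on machine $i$ for $i\le m$.
\end{algorithmic}
\end{algorithm}

Releases, completions and openings all preserve the property that a class has at most one more open job than closed jobs. After the loop, it also has at least as many open as closed jobs.

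\begin{lemma}\label{lem:class}
In Algorithm~\ref{alg:clair}, the total flow time of the jobs of any one class is at most $37\,\opt$.
\end{lemma}

\begin{proof}
Fix a class $c$. Let $V(t)$ and $V^*(t)$ be the total remaining size of the alive jobs of class at most $c$ in the two schedules, and let $h(t)$ be the number of open alive jobs of class at most $c$. The algorithm works on these jobs at rate $f(h)$. Hence $D=V-V^*$ is continuous, with $D(0)=0$ and $D'\le f(n^*)-f(h)$. At most $2h$ jobs contribute to $V$, so $D\le V\le2^{c+2}h$. The function $z=\lceil D^+/2^{c+2}\rceil$ therefore satisfies $z\le h$.

Suppose $z(t)\ge1$ and put $\kappa=z(t)-1$. Let $u$ be the last time before $t$ with $D(u)\le2^{c+2}\kappa$. On $(u,t)$ we have $h>\kappa$ and thus $f(h)\ge g_\kappa$. It follows that
\[
0<D(t)-D(u)\le\int_u^t(f(n^*)-g_\kappa),
\]
so $t$ is $\kappa$-behind. Lemma~\ref{lem:charge} gives $\int z\le4\,\opt$.

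A closed job of class $c$ contributes at least $2^c$ to $V\le2^{c+2}z+2^{c+1}n^*$. So there are at most $4z+2n^*$ such jobs, and at most $8z+4n^*+1$ alive jobs of class $c$. Integrating over the times with $n(t)>0$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clair}]
There are at most $\log_2P+2$ classes, which gives the bound in $P$. For the bound in $n$, call class $c$ \emph{small} if $2^{c+1}\le p_{\max}/n^2$. At most $2\log_2n+2$ non-empty classes are not small. While a job of a small class is alive, machine $1$ works on such a job. This lasts at most $p_{\max}/(ns_1)$ time units in total. The small classes thus contribute at most $p_{\max}/s_1\le\opt$ to the flow time.
\end{proof}

\subsection{A Non-Clairvoyant Algorithm}\label{sec:nonclair}

We now prove Theorem~\ref{thm:main}(i). The changes needed for part (ii) are in Appendix~\ref{app:free}. Let
\[
L=\lceil8\log_2N\rceil,\qquad\Lambda=256L^2,\qquad q_c=\frac{2^c}{LN^3}.
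\]
Since $L\ge8$, we have $\log_2(LN^3)\le\log_2L+3L/8\le L-2$.

The \emph{counter} of a job is the time it has spent on machine $1$. Every job starts on \emph{level} $0$. On level $c$, its service is divided into \emph{rounds}, each of which advances its counter by $q_c$. The \emph{position} of job $j$ on level $c$ is the pair $(c,j)$, and positions are ordered lexicographically. Algorithm~\ref{alg:pool} serves the jobs with the smallest positions on a \emph{pool} of the $k(t)$ fastest machines.

\begin{algorithm}[tb]
\caption{Pooled Multilevel Feedback}\label{alg:pool}
\begin{algorithmic}[1]
\REQUIRE time $t$, speed-ordered machines, bound $N$
\FOR{every unfinished job that has just ended its $i$-th round on its current level}
\STATE Flip a coin: with probability $2^{i-L}$, \emph{promote} the job to the next level.
\ENDFOR
\STATE Let $k(t)=\lceil n(t)/\Lambda\rceil$. The $k(t)$ alive jobs with the smallest positions are \emph{active}.
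\STATE Use rates $y_{ijt}=1/k(t)$ for all active jobs $j$ and all machines $i\le\min\{k(t),m\}$.
\end{algorithmic}
\end{algorithm}

The rates are feasible. The counter of an active job grows at rate $1/k(t)$, and the job receives $f(k(t))$ units of work per unit of counter. A job spends at most $L$ rounds on each level, so
\begin{equation}\label{eq:counter}
\text{its counter grows by less than $2Lq_c$ in total on the levels $0,\dots,c$.}
\end{equation}

\paragraph{The relevant levels}
Let $c_0=\lfloor\log_2\tau\rfloor\ge0$. A time is \emph{regular} if no alive job is on a level $c\le c_0$.

\begin{lemma}\label{lem:levels}
No job reaches level $c_0+L$. The integral of $n(t)$ over the non-regular times is at most $2\,\opt$.
\end{lemma}

\begin{proof}
A job reaches level $c\ge1$ only if it survives a round on level $c-1$, which requires $q_{c-1}<\tau$. Then $2^{c-1}<2^{c_0+1}LN^3\le2^{c_0+L-1}$.

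At a non-regular time, some job on a level $c\le c_0$ is active, and its counter grows at rate at least $1/n$. By~\eqref{eq:counter}, the non-regular times have measure at most $2n^2Lq_{c_0}\le2\tau/n$. Finally, $n(t)\le n$, and $\tau\le\opt$ by~\eqref{eq:busy}.
\end{proof}

\paragraph{Promotions}
A job that is promoted just before its completion adds to $n(t)$ but holds almost no volume. We show that such promotions are not much more frequent than the others.

Fix a level $c$ with $c_0<c<c_0+L$ and an integer $K$ with $1\le K\le N$. A coin flip of a job on level $c-1$ is \emph{safe} if the remaining size of the job at that moment exceeds $q_{c-1}f(K)$. It is \emph{critical} if it is the job's first flip on that level that is not safe. A promotion is safe or critical if its flip is. Let $\cE$ be the event that for all such $c$ and $K$, all $b\in\{0,\dots,n-1\}$ and all times, the jobs with index larger than $b$ satisfy
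\begin{equation}\label{eq:promotions}
\#\{\text{critical promotions so far}\}\le4\cdot\#\{\text{safe promotions so far}\}+4L.
\end{equation}

\begin{lemma}\label{lem:event}
$\Pr[\cE]\ge1-1/N$.
\end{lemma}

\begin{proof}
Fix $c$, $K$ and $b$. List all coin flips of the algorithm chronologically, breaking ties by index. The type of a flip and its success probability $\rho$ are determined by the instance and the earlier flips. Let $Y\in\{0,1\}$ be its outcome. Start with $Z=1$. For the jobs with index larger than $b$, multiply $Z$ by $(5/4)^Ye^{-\rho/4}$ at each critical flip and by $2^{-Y}e^{\rho/2}$ at each safe flip. These factors have conditional expectations $(1+\rho/4)e^{-\rho/4}\le1$ and $(1-\rho/2)e^{\rho/2}\le1$, so $Z$ is a non-negative supermartingale. By the maximal inequality for such processes, $Z$ stays below $LN^3\le2^{L-2}$ with probability at least $1-1/(LN^3)$.

At any time, let $\Pi_{\mathrm c}$ and $\Pi_{\mathrm s}$ be the sums of $\rho$ over the critical and the safe flips of these jobs so far. Let $X_{\mathrm c}$ and $X_{\mathrm s}$ be the corresponding numbers of promotions. Each job has at most one critical flip. If it follows the first round, then $\rho=2^{1-L}\le1/N$. Otherwise, the previous flip of the same job was safe and had probability $\rho/2$. Hence $\Pi_{\mathrm c}\le2\Pi_{\mathrm s}+1$, and
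\[
Z=(5/4)^{X_{\mathrm c}}\,2^{-X_{\mathrm s}}\,e^{\Pi_{\mathrm s}/2-\Pi_{\mathrm c}/4}\ge2^{X_{\mathrm c}/4-X_{\mathrm s}-1}.
\]
So $Z<2^{L-2}$ implies~\eqref{eq:promotions}. A union bound over at most $LN^2$ triples $(c,K,b)$ completes the proof.
\end{proof}

\paragraph{A long queue implies that the algorithm is behind}
The remaining analysis is deterministic. Releases, completions and ends of rounds divide time into finitely many \emph{steps}. Within a step, the alive jobs, their levels and the active jobs do not change. By shifting time, we may assume that the first step is \emph{empty}, that is, has no alive job. We use Lemma~\ref{lem:charge} with
\[
h(t)=\begin{cases}\lfloor L\,n(t)/\Lambda^2\rfloor&\text{if }n^*(t)\le n(t)/(4\Lambda),\\0&\text{otherwise.}\end{cases}
\]
Note that $h\le k$.

\begin{proposition}\label{prop:key}
If $\cE$ occurs, then every regular time $t$ in the interior of a step with $h(t)\ge1$ is $h(t)$-behind.
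\end{proposition}

Assume $\cE$ and fix such a time $t$. From now on we consider only the schedule up to time $t$, so the last step ends at $t$. Put
\[
M=n(t),\qquad x=M/\Lambda,\qquad\kappa=h(t)=\lfloor Lx/\Lambda\rfloor,\qquad K=\lceil x/2\rceil.
\]
Then $x\ge256L$, $\kappa\le K\le N$ and $n^*(t)\le x/4$.

Let $\Shalf$ be the last step with at most $M/2$ alive jobs, and let $\Slow$ be the last step with at most $Lx$ alive jobs. As $Lx\le M/2$, the step $\Slow$ is no later than $\Shalf$. The pool size is at least $K$ after $\Shalf$ and at least $\kappa$ after $\Slow$. A job is \emph{recent} if it is released at or after the end of $\Shalf$. The recent jobs are those above some index, and at least $M/2$ of them are alive at time $t$.

Our first lemma says that few jobs were ahead of a given position when that position was last reached.

\begin{lemma}\label{lem:stack}
Let $\pi$ be a position, and let $S$ be the last step that is empty or has an active job at a position $\ge\pi$. Then at most $2x$ jobs are alive at positions $\le\pi$ in $S$.
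\end{lemma}

\begin{proof}
Suppose that $S$ is not empty. Let $n_S$ be its number of alive jobs and $k_S$ its pool size. All jobs at positions $\le\pi$ are active in $S$, so it suffices to bound $k_S$. The inactive jobs are at positions $>\pi$. By the choice of $S$, none of them becomes active again, and so they are all alive at time $t$. Thus $n_S\le M+k_S$ and $k_S\le(M+k_S)/\Lambda+1$. This gives $k_S\le(x+1)/(1-1/\Lambda)\le2x$.
\end{proof}

Fix a level $c$ with $c_0<c<c_0+L$. Let $R_c$ be the number of recent jobs that are alive on level $c$ at time $t$. Let $b_c$ be the largest index of a job that has been active on level $c$, or $0$ if there is none. Let $G_c$ be the set of recent jobs with index larger than $b_c$ that have had a safe promotion from level $c-1$, with respect to $K$. These jobs have not been served since. At time $t$, they are therefore alive on level $c$, with remaining size more than $q_{c-1}f(K)$.

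\begin{lemma}\label{lem:count}
$R_c\le5|G_c|+2x+4L$.
\end{lemma}

\begin{proof}
First consider the jobs counted by $R_c$ that have index at most $b_c$. Apply Lemma~\ref{lem:stack} with $\pi=(c,b_c)$. The step $S$ is no earlier than a step in which job $b_c$ is active on level $c$. So all these jobs are alive in $S$, at positions $\le\pi$, and there are at most $2x$ of them.

The other jobs counted by $R_c$ have index larger than $b$, where $b$ is the maximum of $b_c$ and the number of non-recent jobs. A recent job is served only by pools of size at least $K$. Each of its rounds on level $c-1$ thus provides at least $q_{c-1}f(K)$ units of work. If it is not promoted at its critical flip, it completes before it can flip again. Hence all promotions of recent jobs from level $c-1$ are safe or critical. Among the jobs with index larger than $b$ there are $|G_c|$ safe promotions, and at most $4|G_c|+4L$ critical ones by~\eqref{eq:promotions}.
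\end{proof}

Next we bound $|G_c|$ by comparing volumes. Let $S_c$ be the last step that is empty or has an active job on a level above $c$. Put $o_c=2x$ if $S_c$ is later than $\Slow$, and $o_c=Lx$ otherwise.

\begin{lemma}\label{lem:volume}
If $|G_c|>5L(o_c+n^*(t))$, then $t$ is $\kappa$-behind.
\end{lemma}

\begin{proof}
Let $S$ be the later of $S_c$ and $\Slow$, and let $u$ be its end. Let $A$ be the set of jobs that are alive on levels at most $c$ in $S$. We have $|A|\le o_c$, either by Lemma~\ref{lem:stack} with $\pi=(c+1,0)$ or by the definition of $\Slow$. Call a job \emph{new} if it is released in $[u,t]$. Every job of $G_c$ is new or belongs to $A$. In particular $u<t$, because $|G_c|>|A|$. During $(u,t)$, the pool size is at least $\kappa$ and all active jobs are on levels at most $c$. So every active job is new or belongs to $A$.

Let $F$ be the set of new jobs that the optimal schedule completes by time $t$. Let $B$ consist of $A$ and the remaining new jobs. Then $|B|\le o_c+n^*(t)$. For $t'\in(u,t)$, let $\sigma(t')$ be the fraction of the active jobs that belong to $B$. The integral of $\sigma$ is the total growth of the counters of $B$, so~\eqref{eq:counter} gives
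\[
\int_u^t\sigma\le2Lq_c|B|=4Lq_{c-1}|B|.
\]
The jobs of $F$ have total size at most $\int_u^tf(n^*)$, and the algorithm has done $\int_u^t(1-\sigma)f(k)$ units of work on them. More than $4L|B|$ jobs of $G_c$ lie in $F$, and each of them has at least $q_{c-1}f(K)$ work left. Therefore
\[
\int_u^tf(n^*)-\int_u^t(1-\sigma)f(k)>4L|B|\,q_{c-1}f(K)\ge\int_u^t\sigma f(K).
\]
It remains to show that at every time $t'\in(u,t)$,
\begin{equation}\label{eq:pointwise}
(1-\sigma)f(k)+\sigma f(K)\ge g_\kappa.
\end{equation}
Here all functions are evaluated at $t'$. Recall that $\kappa\le K$ and $\max\{\kappa,h\}\le k$. We distinguish two cases.
\begin{enumerate}[(i)]
\item If $h\le K$, then both $f(k)$ and $f(K)$ are at least $f(\max\{\kappa,h\})\ge g_\kappa$.
\item If $h>K$, then $k\ge n(t')/\Lambda\ge h\Lambda/L>128Lx\ge2|A|$. Since $h\ge1$, we also have $n^*(t')\le k/4$. An active job in $B\setminus A$ is alive in the optimal schedule at time $t'$. Hence $\sigma\le\frac12+\frac14$. As $k\ge K$, the left side of~\eqref{eq:pointwise} is at least $\frac14f(k)+\frac34f(K)\ge g_\kappa$.\qedhere
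\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We first show that at most two levels have both $R_c>0$ and $o_c=Lx$. Let $c$ be the smallest such level. No job above level $c$ is active after $\Slow$. Recent jobs are released after $\Slow$, so none of them gets beyond level $c+1$.

Suppose that $t$ is not $\kappa$-behind. As $t$ is regular, fewer than $L$ levels are occupied. Lemmas~\ref{lem:count} and~\ref{lem:volume} give
\[
\frac M2\le\sum_{c:\,R_c>0}\Bigl(25L\bigl(o_c+\tfrac x4\bigr)+2x+4L\Bigr)\le25L\Bigl(2Lx+2Lx+\frac{Lx}4\Bigr)+2Lx+4L^2<128L^2x=\frac M2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that $\cE$ occurs. Let $z(t)=h(t)$ at the regular times in the interior of a step, and $z(t)=0$ elsewhere. Proposition~\ref{prop:key} and Lemma~\ref{lem:charge} give $\int z\le4\,\opt$. By the definition of $h$, almost every regular time satisfies
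\[
n(t)\le4\Lambda\,n^*(t)+\frac{\Lambda^2}{L}\,(z(t)+1).
\]
We integrate over the regular times with $n(t)>0$ and add the bound of Lemma~\ref{lem:levels}. This gives $\alg\le(2+4\Lambda+5\Lambda^2/L)\,\opt$. If $\cE$ does not occur, we still have $\alg\le n\cdot\opt$ by~\eqref{eq:busy}. With Lemma~\ref{lem:event},
\[
\mathbb E[\alg]\le\bigl(3+4\Lambda+5\Lambda^2/L\bigr)\,\opt=\bigO(\log^3N)\cdot\opt.\qedhere
\]
\end{proof}

\subsection{Speed Scaling}

\begin{proof}[Proof of Corollary~\ref{cor:scaling}]
Run Algorithm~\ref{alg:pool} with power $k(t)$, and share the processor evenly among the active jobs. The counter of a job is the integral of its share. With $s_i=f(i)-f(i-1)$, this is the schedule analyzed above. The number $m$ of positive values $s_i$ may now be infinite. This does not affect Lemma~\ref{lem:charge}, whose sums have non-negative terms.

Let $e^*(t)$ be the power of the optimal schedule. Put $\omega(t)=\max\{n^*(t),\lceil e^*(t)\rceil\}$ if $n^*(t)\ge1$, and $\omega(t)=0$ otherwise. At time $t$, the optimal schedule has at most $\omega(t)$ alive jobs and works at rate at most $f(\omega(t))$. These are the only properties of $n^*$ that we used, so the expected flow time is $\bigO(\log^3N)\int\omega$. Since $\omega\le n^*+e^*$, the integral is at most the optimal flow time plus energy. The algorithm's energy $\int k(t)\,dt$ is at most its flow time.
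\end{proof}

\section{Conclusion and Future Directions}

On related machines, the order of the speeds suffices for polylogarithmic flow time guarantees, and for clairvoyant algorithms it suffices for an asymptotically optimal one. The main open question is the gap between $\Omega(\log n)$ and $\bigO(\log^3n)$ for non-clairvoyant algorithms. In particular, we do not know whether knowing the speeds helps them by more than a constant factor. It would also be good to obtain a bound that is polylogarithmic in $n$ alone without an estimate of $n$.

\appendix

\section{Details on Scheduling without a Bound on the Number of Jobs}\label{app:free}

We prove Theorem~\ref{thm:main}(ii). Algorithm~\ref{alg:pool} changes in three places.
\begin{compactitem}
\item Rounds on level $c$ have length $q_c=2^c/m$.
\item After its $i$-th round on a level, job $j$ is promoted with probability $2^{i-\lambda_j}$, where $\lambda_j=1+\lceil2\log_2(j+1)\rceil$.
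\item The pool size is $k(t)=\lceil n(t)/(256L_t^2)\rceil$. Here $L_t=8+\lambda_\nu+\hat c$, where $\nu$ is the number of jobs released so far and $\hat c$ is the highest level reached so far.
\end{compactitem}

A job reaches level $c\ge1$ only if $q_{c-1}<\tau$. For the analysis, put $N=\max\{n,2\}$ and fix an integer $L=\bigO(\log(2nm\tau))$ that does not depend on the coin flips. We choose it to be at least $8\log_2N$, at least the number of reachable levels, and at least every possible value of $L_t$. Put $\Lambda=256L^2$, so that $k(t)\ge n(t)/\Lambda$. Let $h(t)=\lfloor n(t)/\Lambda^2\rfloor$ if $n^*(t)\le n(t)/(4\Lambda)$, and $h(t)=0$ otherwise.

Define $\cE$ as before, but for all reachable levels $c\ge1$. The proof of Lemma~\ref{lem:event} needs only that the first-round probabilities sum to at most $1$ over the jobs. This holds, as $\sum_j2^{1-\lambda_j}\le\sum_j(j+1)^{-2}\le1$. Hence $\Pr[\cE]\ge1-1/N$.

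Assume $\cE$, and let $t$ be any time in the interior of a step with $\kappa=h(t)\ge1$. We show that $t$ is $\kappa$-behind. Define $M$, $x$, $K$, $\Shalf$ and $\Slow$ as in Section~\ref{sec:nonclair}. We have $M\ge\Lambda^2$ and $\kappa\le K$. The pool size is still at least $K$ after $\Shalf$ and at least $\kappa$ after $\Slow$. Let $\ell$ be the number of levels occupied at time $t$, let $\bar c$ be the highest of them, and let $c$ be any of them.

\paragraph{Lemma~\ref{lem:stack}.}
Let $S$ be the step of this lemma for $\pi=(c,b_c)$ or $\pi=(c+1,0)$. Suppose that $S$ is not empty, and let $L_S$ be the value of $L_t$ during $S$. The same calculation gives $k_S\le M/(128L_S^2)+2$.

Moreover, level $\bar c-1$ has been reached by step $S$. If $\bar c\le c+1$, this holds because a job on a level at least $c$ is active in $S$. Otherwise, some job was active on level $\bar c-1>c$, and this happened no later than $S$. Hence $L_S\ge\bar c+1\ge\ell$, and
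\begin{equation}\label{eq:free}
k_S\le\frac M{128\ell}+2,\qquad k_SL_S\le\frac M{128\ell}+2L.
\end{equation}

\paragraph{Lemma~\ref{lem:count}.}
By~\eqref{eq:free}, the bound becomes $R_c\le5|G_c|+M/(128\ell)+2+4L$. For $c=0$, we let $G_0$ consist of all recent jobs with index larger than $b_0$ that are released by time $t$. They have never been served, so their remaining size is at least $s_1\ge q_{-1}f(K)$, and the same bound holds.

\paragraph{Lemma~\ref{lem:volume}.}
The counter of job $j$ grows by less than $2\lambda_jq_c$ on the levels up to $c$. The proof therefore shows that $t$ is $\kappa$-behind if $|G_c|>5\sum_{j\in B}\lambda_j$. In its case (ii), we now have $k\ge h\Lambda>M/2\ge2|A|$, since $|A|\le\max\{M/128+2,\,Lx\}$.

If $S_c$ is later than $\Slow$, then $\sum_{j\in A}\lambda_j\le k_SL_S$, which is bounded in~\eqref{eq:free}. Otherwise this sum is at most $L^2x=M/256$. As before, the second case applies to at most two levels with $R_c>0$. The jobs of $B\setminus A$ add at most $Lx/4=M/(1024L)$.

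\paragraph{Conclusion.}
If $t$ were not $\kappa$-behind, summing over the $\ell\le L$ occupied levels would give
\[
\frac M2\le25\Bigl(\frac M{128}+2L^2+\frac{2M}{256}+\frac M{1024}\Bigr)+\frac M{128}+2L+4L^2\le\frac{433}{1024}M+56L^2.
\]
This contradicts $M\ge\Lambda^2$. Lemma~\ref{lem:charge} now gives $\int h\le4\,\opt$. Since $n(t)\le4\Lambda n^*(t)+\Lambda^2(h(t)+1)$, we have $\alg\le(4\Lambda+5\Lambda^2)\,\opt$ under $\cE$. In any case $\alg\le n\cdot\opt$, so $\mathbb E[\alg]=\bigO(L^4)\cdot\opt$.\qed

\end{document}
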